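\documentclass[10pt, leqno]{article}
\usepackage{amsmath, amssymb}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{$\Box$\vspace{2ex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand\Disc{\operatorname{Disc}}
\newcommand\GL{\operatorname{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Almost prime field discriminants via Plancherel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taniguchi and Thorne proved that $\gg \frac{X}{\log X}$ quartic fields have a squarefree discriminant of absolute value less than $X$ with at most eight prime factors, and likewise for cubic fields with three prime factors. They used exact formulas for certain Fourier transforms over finite fields, together with a variant of the geometric sieve.

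We give a short common proof of both theorems in which no Fourier transform is evaluated. The necessary level of distribution follows from Plancherel's formula and Noether normalization. The argument also applies to quintic fields.
\end{abstract}

Our purpose is to give a simpler proof of two theorems of Taniguchi and Thorne \cite{TT}.

\begin{theorem}\label{thm:3}
For large $X$, there are $\gg \frac{X}{\log X}$ cubic fields $K$ such that $|\Disc(K)|<X$ and $\Disc(K)$ is squarefree with at most $3$ prime factors.
\end{theorem}

\begin{theorem}\label{thm:4}
For large $X$, there are $\gg \frac{X}{\log X}$ quartic fields $K$ such that $|\Disc(K)|<X$ and $\Disc(K)$ is squarefree with at most $8$ prime factors.
\end{theorem}

As in \cite{TT}, the fields have Galois group $S_3$ or $S_4$, and their signature may be prescribed. The same proof gives the following, which we have not seen stated elsewhere.

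\begin{theorem}\label{thm:5}
The corresponding statement holds for quintic fields, with at most $23$ prime factors.
\end{theorem}

Theorem \ref{thm:3} with $7$ prime factors is due to Belabas and Fouvry \cite{BF}. Such results are proved by sieving the values of a discriminant polynomial, and the difficulty lies in the {\itshape level of distribution}. By Poisson summation, one must bound a sum of $|\widehat{\Psi_q}(w)|$ over a small box, where $\Psi_q$ detects discriminants divisible by $q$.

For quartic fields, Taniguchi and Thorne do this in three stages. They compute $\widehat{\Psi_p}$ on each of twenty orbits over $\F_p$, in a separate paper \cite{TTo}. They enclose these orbits in schemes over $\Z$. Finally they extend the Ekedahl--Bhargava geometric sieve to arithmetic progressions, and apply it to a carefully chosen prime factor of $q$ while averaging over $q$. The cubic case has its own argument. Later work on other representations \cite{ITTX, Ish} also proceeds through exact formulas.

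We replace these steps by two observations.
\begin{enumerate}
\item The function $\widehat{\Psi_p}$ is constant on orbits, and $\sum_w|\widehat{\Psi_p}(w)|^2\ll p^{-1}$. It is therefore $O(p^{-(k+1)/2})$ on an orbit of dimension $k$.
\item In suitable coordinates, the sum of these bounds over a box is controlled by a product with one factor for each coordinate. Every factor is at most $2$, and if all nonzero orbits have dimension at least $\kappa$, then $\kappa$ of the factors are small. This holds for each modulus $q$ separately.
\end{enumerate}
About the singular orbits in the quartic case, we thus need only know that over $\C$ they are finite in number, and that the nonzero ones have dimension at least $4$.

The tools are old. The first observation is the classical mean value argument for Gauss sums (compare Mordell \cite{Mor}). It yields a bound of the same shape as the stratification theorem of Fouvry and Katz \cite[Theorem 1.1]{FK}, surveyed in \cite{BKW}, but with known strata and without cohomology. Xu \cite{Xu} has also derived stratifications from moment bounds. Counting one coordinate at a time is the idea underlying the geometric sieve \cite{Ek, Bgeo}. The outer frame of our proof, consisting of a compactly supported weight, Poisson summation, the weighted sieve and the removal of large square factors, is that of \cite{TT}.

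\medskip
{\itshape Organization.} Section \ref{sec:rep} lists the background facts. Section \ref{sec:sieve} sets up the sieve, and Section \ref{sec:poisson} reduces the level of distribution to a bound for sums over boxes. The two observations above prove that bound in Sections \ref{sec:orbit} and \ref{sec:box}. Section \ref{sec:end} deduces the theorems.

\medskip
{\itshape Remark.} We obtain every level below $\frac38$ in the cubic case and below $\frac2{15}$ in the quartic case. The exact formulas lead in \cite{TT} to the higher levels $\frac12$ and $\frac7{48}$, and it is remarked there that a sharper sieve would then turn $8$ into $7$. We do not recover these higher levels, which Theorems \ref{thm:3} and \ref{thm:4} do not require.

\medskip
{\itshape Notation.} The letter $p$ is reserved for primes and $q$ for squarefree positive integers. We write $e(y)=e^{2\pi i y}$, and $|w|$ for the sup norm. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\epsilon$ and on choices fixed once and for all, but not on $X$, $p$, $q$, $w$ or $Z$. A prime is {\itshape large} if it exceeds a constant $p_0\ge5$. This constant depends only on the representation, and is chosen so that our finitely many assertions about large primes hold.

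\section{The representations and the properties we use}\label{sec:rep}

Let $n\in\{3,4\}$ be the degree, and define $V$, $G$, $d$ and $\kappa$ as follows.
\[
\begin{array}{c|l|l|c|c}
n & V & G & d & \kappa\\ \hline
3 & \text{binary cubic forms} & \GL_2 & 4 & 3\\
4 & \text{pairs of ternary quadratic forms} & \GL_2\times\GL_3 & 12 & 4
\end{array}
\]
The group acts by linear substitution in the variables, except that for $n=4$ the factor $\GL_2$ takes linear combinations of the two forms. We identify $V(\Z)$ with $\Z^d$ using the coefficients, and identify the dual lattice $V^*(\Z)$ with $\Z^d$ using the dot product. Then $G$ acts on $V^*$ (on the right) by the adjoint maps $g^*$, defined by $(gx)\cdot w=x\cdot(g^*w)$.

We use five facts. The first three are standard results which are also inputs to \cite{TT}.

\begin{enumerate}
\item[(P1)] ({\itshape The discriminant} \cite{SK}.) There is an absolutely irreducible integral form $\Disc$ on $V$, of degree $d$, with $\Disc(gx)=\chi(g)\Disc(x)$, where $\chi$ is a product of powers of determinants. Every point with $\Disc\ne0$ has an open orbit.

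\item[(P2)] ({\itshape Rings} \cite{DF, HCL3}; see \cite[Section 2]{BH} for a uniform account.) Each $x\in V(\Z)$ determines a ring $R(x)$, free of rank $n$ over $\Z$, with discriminant $\Disc(x)$. Its multiplication table is given by integer polynomials in $x$, so $R(x)/pR(x)$ depends only on $x \bmod p$. For each number field $K$ of degree $n$, the $x$ with $R(x)\cong\cO_K$ form exactly one $G(\Z)$-orbit. If $\Disc(x)\neq0$, then $R(x)\otimes\R$ depends only on the $G(\R)$-orbit of $x$.

\item[(P3)] ({\itshape Nonmaximal orders} \cite[Proposition 1]{DH}, \cite[Proposition 23]{B4}; see \cite[Section 5]{BH}.) Uniformly in $p$, there are $O(X/p^2)$ orbits $G(\Z)x$ such that $|\Disc(x)|<X$ and $R(x)$ is an order in an $S_n$-field which is not maximal at $p$.

\item[(P4)] ({\itshape Complex orbits.}) $G(\C)$ has finitely many orbits on $V^*(\C)$. If $n=4$, every nonzero orbit has dimension at least $\kappa$.

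Transposition in $G$ identifies $V^*(\C)$ with $V(\C)$, so we may check this on $V(\C)$, where it is classical. The orbit of a binary cubic is determined by the multiplicities of its roots. The orbit of a pair $(A,B)$ is determined by the $\GL_3$-class of its span, and there are finitely many classes of conics and of pencils of conics.\footnote{If the pencil contains a smooth conic, it is determined by that conic and a divisor of degree $4$ on it. Divisors supported on at most three points fall into finitely many classes under the automorphisms of the conic, and the pencils through four points in general position form one class. If every member is singular, then by Bertini's theorem the members share a line or a singular point, and the pencil is equivalent to $\langle xy,xz\rangle$, $\langle x^2,xy\rangle$ or $\langle x^2,y^2\rangle$.}
For the dimension, suppose that $A\neq0$. The orbit contains the pairs $(gA,\,gB+\lambda\, gA)$ with $g\in\GL_3(\C)$ and $\lambda\in\C$. These project onto $\GL_3(\C)A$, which has dimension $3$, $5$ or $6$, and each fiber contains a line.

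\item[(P5)] ({\itshape A compact region.}) Each open $G(\R)$-orbit contains a compact set $\Omega$ with nonempty interior, on which $0<|\Disc|<1$, such that every $G(\Z)$-orbit meets every dilate of $\Omega$ in $O(1)$ points.

Indeed, take $v$ in the orbit with $0<|\Disc(v)|<1$. Let $G^1\subset G(\R)$ be the subgroup where each determinant is $\pm1$, and let $\R_{>0}$ act by scalars. The group $\R_{>0}\times G^1$ has dimension $d$ and has the same orbits as $G(\R)$. The stabilizer $\Sigma$ of $v$ is thus a zero-dimensional algebraic subgroup of $G^1$, and so is finite. Put $\Omega=Uv$, where $U$ is a small compact neighborhood of the identity. Any $\gamma\in G(\Z)$ with $\gamma\Omega\cap\Omega\neq\emptyset$ lies in the compact set $U\Sigma U^{-1}$, so there are finitely many such $\gamma$.
\end{enumerate}

\section{The weighted sieve and the sequence to be sifted}\label{sec:sieve}

We use Richert's weighted sieve in the following form.

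\begin{theorem}[\cite{Ric}; {\cite[Theorem 25.1]{ODC}}]\label{thm:sieve}
Fix $C,\delta>0$ and $0<\alpha<1$. Fix a multiplicative function $\omega$ with $0\le\omega(p)<1$ and $\omega(p)=p^{-1}+O(p^{-3/2})$, and an integer
\[
t>\frac1\alpha+\frac{\log4}{\log3}-1 .
\]
Suppose that for each large $X$ we are given numbers $a(N)\geq 0$, $1\le N<X$, satisfying
\begin{equation}\label{eq:level}
\sum_{q\mid N}a(N)=C\omega(q)X+E(q),\qquad \sum_{q<X^\alpha}|E(q)|\ll X^{1-\delta}.
\end{equation}
Then for some fixed $\beta>0$, the sum of $a(N)$ over those $N$ having at most $t$ distinct prime factors, all exceeding $X^\beta$, is $\gg X/\log X$.
\end{theorem}

We work in a residue class which excludes small primes and forces irreducibility. Let $M$ be the product of the primes $p\le p_0$. Choose a monic integer polynomial of degree $n$ which has irreducible factors of degrees $1$ and $n-1$ modulo $3$, and is irreducible modulo every other prime dividing $M$. Let $x_0\in V(\Z)$ correspond to the maximal order of the field it defines.

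Suppose that $x\equiv x_0\pmod M$. Then $\Disc(x)$ is coprime to $M$. Since $R(x)/2R(x)$ is a field, $R(x)$ is a domain, and hence an order in a field of degree $n$. The Frobenius elements at $2$ and $3$ are an $n$-cycle and an $(n-1)$-cycle, so the Galois group is $S_n$.

Choose $\Omega$ as in (P5), in the real orbit belonging to the desired signature, and a nonzero smooth function $\phi\colon V(\R)\to[0,1]$ supported in $\Omega$. Put
\[
H=X^{1/d},\qquad \cA=H\Omega\cap\big(x_0+MV(\Z)\big),\qquad
a(N)=\sum_{\substack{x\in\cA\\ |\Disc(x)|=N}}\phi(x/H).
\]
For $p\mid M$ put $\omega(p)=0$. For large $p$, let $\omega(p)$ be the proportion of $x\in V(\F_p)$ with $\Disc(x)=0$. The form $\Disc$ remains absolutely irreducible modulo large primes, so the Lang--Weil estimate \cite{LW} gives $\omega(p)=p^{-1}+O(p^{-3/2})$ and $\omega(p)<1$.

\begin{proposition}[Level of distribution]\label{prop:level}
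The sequence $a(N)$ satisfies \eqref{eq:level}, for some $C,\delta>0$, whenever
\[
0<\alpha<\frac{2\kappa}{(\kappa+1)d}.
\]
\end{proposition}

The bound is $\frac38$ for $n=3$ and $\frac2{15}$ for $n=4$.

\section{Reduction to a sum over a box}\label{sec:poisson}

Let $\Psi_q(x)$ be $1$ if $q\mid\Disc(x)$ and $0$ otherwise, and for $w\in\Z^d$ set
\[
\widehat{\Psi_q}(w)=q^{-d}\sum_{x \bmod q}\Psi_q(x)\,e\Big(\frac{x\cdot w}{q}\Big).
\]
As $\Disc$ is homogeneous, this is unchanged when $w$ is multiplied by a unit modulo $q$. The Chinese remainder theorem therefore gives $\widehat{\Psi_q}(w)=\prod_{p\mid q}\widehat{\Psi_p}(w)$. Our main estimate is the following.

\begin{proposition}\label{prop:box}
If $q$ is a product of distinct large primes and $0<Z\le q^{1/2}$, then
\[
\sum_{0<|w|\le Z}|\widehat{\Psi_q}(w)|\ll q^{-1/2+\epsilon}\Big(\frac{Z}{q^{1/2}}\Big)^{\kappa}.
\]
\end{proposition}

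\begin{proof}[Proof of Proposition \ref{prop:level}, assuming Proposition \ref{prop:box}]
Let $q<X^\alpha$. If $(q,M)>1$, then $\omega(q)$ and $\sum_{q\mid N}a(N)$ both vanish, so $E(q)=0$. Otherwise, Poisson summation modulo $Mq$ and the Chinese remainder theorem give
\[
\sum_{q\mid N}a(N)=\sum_{x\equiv x_0 \bmod M}\Psi_q(x)\phi(x/H)
=\frac{X}{M^d}\sum_{w\in\Z^d}e\Big(\frac{\bar q\,x_0\cdot w}{M}\Big)\widehat{\Psi_q}(w)\,\widehat\phi\Big(\frac{Hw}{Mq}\Big),
\]
where $q\bar q\equiv1\pmod M$. The term $w=0$ equals $C\omega(q)X$, with $C=M^{-d}\widehat\phi(0)>0$.

Put $Z=qX^{\epsilon}/H$. Since $\alpha<2/d$, we have $Z\le q^{1/2}$ when $\epsilon$ is small. The terms with $|w|>Z$ contribute $O(1)$, because $|\widehat{\Psi_q}|\le1$ and $\widehat\phi$ decays faster than any power. Applying Proposition \ref{prop:box} to the other terms, we obtain
\[
E(q)\ll X^{1-\kappa/d+\epsilon}\,q^{(\kappa-1)/2}.
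\]
The sum over $q<X^\alpha$ is $\ll X^{1-\kappa/d+\alpha(\kappa+1)/2+\epsilon}$, and this exponent is less than $1$ for small $\epsilon$.
\end{proof}

\section{Orbits and Plancherel's formula}\label{sec:orbit}

Let $L(w)$ be the derivative of $g\mapsto g^*w$ at $g=1$. It is a $d\times\dim G$ matrix whose entries are integral linear forms in $w$. For $1\le j\le d$, let $I_j\subset\Z[w_1,\dots,w_d]$ be the ideal generated by its $j\times j$ minors. Over $\C$, the rank of $L(w)$ is the dimension of the orbit of $w$. The complex zero set of $I_j$ is thus the union of the orbits of dimension less than $j$. By (P4) this union is finite, so
\begin{equation}\label{eq:dim}
\text{the complex zero set of $I_j$ has dimension less than $j$.}
\end{equation}
Write $\rho_p(w)$ for the rank of $L(w)$ modulo $p$, and put
\[
k_p(w)=\begin{cases}0&\text{if } w\equiv0\pmod p,\\ \max(\kappa,\rho_p(w))&\text{otherwise.}\end{cases}
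\]

\begin{lemma}\label{lem:orbit}
For large $p$ and all $w\in\F_p^d$, we have $|\widehat{\Psi_p}(w)|\ll p^{-(k_p(w)+1)/2}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_p(w)$, and let $S$ be the stabilizer of $w$ in $G$ over $\overline{\F}_p$. Its tangent space at the identity lies in the kernel of $L(w)$, so the group $S$ has dimension at most $\dim G-\rho$. It is cut out of $G$ by $d$ equations of degree at most $3$ in the matrix entries, so by B\'ezout's inequality its components have total degree at most $3^d$. An affine variety of dimension $s$ and degree $D$ has at most $Dp^s$ points with coordinates in $\F_p$. Hence $\#S(\F_p)\ll p^{\dim G-\rho}$. Since $\#G(\F_p)\gg p^{\dim G}$, the $G(\F_p)$-orbit of $w$ has $\gg p^\rho$ elements.

The function $\Psi_p$ is $G(\F_p)$-invariant, so $\widehat{\Psi_p}$ is constant on this orbit. By Plancherel's formula,
\[
p^{\rho}\,|\widehat{\Psi_p}(w)|^2\ll\sum_{u\in\F_p^d}|\widehat{\Psi_p}(u)|^2=\omega(p)\ll p^{-1}.
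\]
This proves the lemma unless $w\ne0$ and $\rho<\kappa$.

For $n=4$ that case does not occur. By (P4) the only complex zero of $I_\kappa$ is the origin. By the Nullstellensatz, $I_\kappa$ contains a nonzero integer multiple of a power of each $w_i$, so the origin is also its only zero modulo a large prime.

For $n=3$ it remains to show that $\widehat{\Psi_p}(w)\ll p^{-2}$ for $w\neq0$. We use a familiar scaling argument (compare \cite[Section 3.1]{ITTX}). Let $N_b$ be the number of $x\in V(\F_p)$ with $\Disc(x)=0$ and $x\cdot w=b$. By homogeneity $N_b=N_1$ for all $b\ne0$, so $\widehat{\Psi_p}(w)=p^{-d}(N_0-N_1)$. As $\Disc$ has no linear factor modulo $p$, its restriction to any affine hyperplane is a nonzero polynomial. Hence $N_0,N_1\ll p^{d-2}$.
\end{proof}

\section{Triangular equations: Proof of Proposition \ref{prop:box}}\label{sec:box}

We need the following form of Noether normalization.

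\begin{lemma}\label{lem:noether}
Let $J_1,\dots,J_d$ be ideals of $\Z[y_1,\dots,y_d]$ such that the complex zero set of $J_j$ is empty or has dimension less than $j$. After a change of variables in $\GL_d(\Z)$, each $J_j$ contains a polynomial $F_j(y_1,\dots,y_j)$ whose leading coefficient with respect to $y_j$ is a nonzero integer.
\end{lemma}

\begin{proof}
We treat $j=d,d-1,\dots,1$ in turn. By the hypothesis on dimension, $y_1,\dots,y_j$ are algebraically dependent in $\Q[y_1,\dots,y_d]/(J_j)$. Clearing denominators, we find a nonzero $F_j\in J_j\cap\Z[y_1,\dots,y_j]$. Choose integers $b_1,\dots,b_{j-1}$ such that the top homogeneous part of $F_j$ is nonzero at $(b_1,\dots,b_{j-1},1)$, and substitute $y_i+b_iy_j$ for $y_i$ for each $i<j$. This gives $F_j$ the required form, and preserves the form of $F_{j+1},\dots,F_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
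We may assume that $Z\ge1$, as otherwise the sum is empty. To each $w$ in the sum attach the divisors
\[
m_j=\prod_{\substack{p\mid q\\ k_p(w)<j}}p\qquad(1\le j\le d)
\]
of $q$. A prime $p\mid q$ divides $q/m_j$ for exactly $k_p(w)$ values of $j$. Lemma \ref{lem:orbit} therefore gives
\begin{equation}\label{eq:size}
|\widehat{\Psi_q}(w)|\ll q^{-1/2+\epsilon}\prod_{j=1}^d\Big(\frac{m_j}{q}\Big)^{1/2}.
\end{equation}
Only $O(q^\epsilon)$ tuples $(m_1,\dots,m_d)$ occur, so it suffices to bound the contribution of one of them.

By \eqref{eq:dim}, Lemma \ref{lem:noether} applies to $I_1,\dots,I_d$. Let $y_1,\dots,y_d$ be the new coordinates of $w$, which are integers of size $O(Z)$. If $p\mid m_j$, then $\rho_p(w)\le k_p(w)<j$, so every element of $I_j$ vanishes at $w$ modulo $p$. Thus
\[
F_j(y_1,\dots,y_j)\equiv0\pmod{m_j}.
\]
No large prime divides the leading coefficient of $F_j$. Once $y_1,\dots,y_{j-1}$ are chosen, this congruence therefore confines $y_j$ to $O(q^\epsilon)$ classes modulo $m_j$, leaving $\ll q^\epsilon(1+Z/m_j)$ values. By \eqref{eq:size}, our tuple contributes
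\[
\ll q^{-1/2+\epsilon}\prod_{j=1}^d\Big(1+\frac Z{m_j}\Big)\Big(\frac{m_j}{q}\Big)^{1/2}
\le q^{-1/2+\epsilon}\prod_{j=1}^d\frac{m_j^{1/2}+Z}{q^{1/2}}.
\]
Every factor of the last product is at most $2$, since $m_j\le q$ and $Z\le q^{1/2}$. If $j\le\kappa$, then by the definition of $k_p$ the integer $m_j$ divides the nonzero vector $w$. Hence $m_j\le Z$, and each of the first $\kappa$ factors is at most $2Z/q^{1/2}$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

It remains to discard discriminants with a large square factor. We follow Bhargava's division into two cases \cite{Bgeo}, the second of which is handled by Ekedahl's argument \cite{Ek}.

\begin{lemma}\label{lem:square}
Fix $\beta>0$. The number of $x\in\cA$ such that $p^2\mid\Disc(x)$ for some $p>X^\beta$ is $O(X^{1-\beta}+X^{1-1/d})$.
\end{lemma}

\begin{proof}
We may assume that $X^\beta>p_0$. By (P3) and (P5), the number of $x\in\cA$ for which $R(x)$ is nonmaximal at some $p>X^\beta$ is $\ll\sum_{p>X^\beta}X/p^2\ll X^{1-\beta}$.

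Suppose instead that $p>X^\beta$, that $p^2\mid\Disc(x)$, and that $R(x)$ is maximal at $p$. We claim that every partial derivative of $\Disc$ vanishes at $x$ modulo $p$. If not, then adding $pM$ to a suitable coordinate of $x$ gives a point $x'$ whose discriminant is divisible by $p$ exactly once. The order $R(x')$ is then also maximal at $p$. For an order $R$ of rank $n$ which is maximal at $p>n$, ramification at $p$ is tame, so the exponent of $p$ in $\Disc(R)$ is $\sum_{\mathfrak p\mid p}(e_{\mathfrak p}-1)f_{\mathfrak p}$. This is the dimension of the nilradical of $R/pR$. By (P2) it is the same for $R(x)$ and $R(x')$, a contradiction.

Let $J$ be the ideal generated by $\Disc$ and its partial derivatives. Since $\Disc$ is irreducible, the complex zero set of $J$ has dimension at most $d-2$. Apply Lemma \ref{lem:noether} with $J_{d-1}=J_d=J$ and all other $J_j=(1)$. The new coordinates of $x$ are $O(H)$ and satisfy
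\[
F_{d-1}(y_1,\dots,y_{d-1})\equiv F_d(y_1,\dots,y_d)\equiv0\pmod p.
\]
There are $O(H^{d-1})$ points with $F_{d-1}=0$. For any other choice of $y_1,\dots,y_{d-1}$, the value of $F_{d-1}$ is a nonzero integer of size $X^{O(1)}$, so it has $O(1)$ prime factors $p>X^\beta$. For each of these, the second congruence allows $O(1+HX^{-\beta})$ values of $y_d$. The total is $O(H^{d-1}+H^dX^{-\beta})$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:3} and \ref{thm:4}]
For $n=3$ take $\alpha=0.37<\frac38$ and $t=3$. For $n=4$ take $\alpha=0.13<\frac2{15}$ and $t=8$. Then $\frac1\alpha+\frac{\log4}{\log3}-1$ equals $2.96\ldots$ and $7.95\ldots$ respectively, so Theorem \ref{thm:sieve} applies by Proposition \ref{prop:level}. As $\phi\le1$, we obtain $\gg X/\log X$ points $x\in\cA$ whose discriminants have at most $t$ distinct prime factors, all exceeding $X^\beta$.

By Lemma \ref{lem:square}, $\gg X/\log X$ of these points have squarefree discriminant. For each of them, $R(x)$ is the maximal order of an $S_n$-field $K$ of the chosen signature, with $\Disc(K)=\Disc(x)$ and $|\Disc(K)|<X$. By (P2) and (P5), each field arises from $O(1)$ points.
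\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
Let $V$ be the space of quadruples of alternating $5\times5$ matrices, with $G=\GL_4\times\GL_5$, $d=40$ and $\kappa=10$. Properties (P1)--(P3) hold by \cite{SK}, \cite{HCL4} and \cite[Proposition 19]{B5}, and (P5) follows as before.

For (P4), the representation is the degree one part of a $\Z$-grading of $E_8$, and so has finitely many orbits \cite{Vin}. A nonzero alternating matrix has a $\GL_5$-orbit of dimension $7$ or $10$, and multiples of it may be added to the other three matrices. Every nonzero orbit therefore has dimension at least $10$.

In choosing $x_0$, use factors of degrees $2$ and $3$ modulo $3$. The Galois group then contains a $5$-cycle and a transposition, and so is $S_5$. The rest of the argument for $n=4$ applies unchanged, and gives every level $\alpha<\frac1{22}$. We take $\alpha=0.045$ and $t=23$.
\end{proof}

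\end{document}
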